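\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Ht}{\mathcal{O}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}_{#1}}
\newcommand{\bD}[1]{\boldsymbol{\Delta}_{#1}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title{Scales in $K(\R)$ from limits of definable norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

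\begin{abstract}
We give a short proof of Cunningham's classification of the levels of the Levy
hierarchy for $K(\R)$ that have the scale property, and of the minimality of the
resulting scales. The scales at both ends of a $\Sigma_1$--gap are obtained from
one lemma on convergent sequences of reals. The proof uses no closed game
representations, no comparison of mice and no acceptability theorem.
\end{abstract}
\maketitle

\section{Introduction}

The real core model $K(\R)$ is a union of iterable premice with one measure,
built over the reals \cite{Crcm}. Cunningham \cite{Part3,Cmin} extended Steel's
analysis of scales in $L(\R)$ to this model by answering the following question.

\begin{question}
Which boldface Levy pointclasses over the levels of an iterable real premouse
have the scale property?
\end{question}

We shall give a new proof of his answer. Let $\N$ be an iterable real premouse,
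with measure $\mu$ on $\kappa$. Its \emph{levels} are the structures
$\N^\gamma=(J_\gamma[\mu](\R),\in,\R,\kappa,\mu)$ for $\kappa<\gamma\le\Ht$,
where $\N=\N^{\Ht}$. Both $\R$ and $\kappa$ are constants of the language. Write
$\N^\alpha\prec_1^\R\N^\beta$ if the two levels satisfy the same $\Sigma_1$
formulas with real parameters. A maximal interval $[\alpha,\beta]$ with this
property is a \emph{gap}. Call $\alpha$ \emph{collectible} if $\N^\alpha$
satisfies
\[(\forall x\in\R)\,\exists v\,\psi\ \rightarrow\
\exists w\,(\forall x\in\R)(\exists v\in w)\,\psi\]
for all $\Sigma_0$ formulas $\psi$ with parameters.

For a level $\M$, let $m(\M)$ be the least $m\ge1$, if there is one, such that
some $\bS m(\M)$ set of reals is not in $\M$. When $m=m(\M)$ exists, $\M$ is
\emph{weak} if the $\Sigma_m\cup\Pi_m$ type of one of its elements is realized in
no earlier level, and \emph{strong} otherwise.

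\begin{theorem}[Cunningham]\label{main}
Let $\N\models\AD$ be an iterable real premouse, let $[\alpha,\beta]$ be a gap,
and let $n\ge1$.
\begin{enumerate}
\item $\bS1(\N^\alpha)$ has the scale property, and $\bP1(\N^\alpha)$ does not.
\item If $\alpha<\Ht$ is not collectible, then $\bS n(\N^\alpha)$ has the scale
property iff $n$ is odd, and $\bP n(\N^\alpha)$ has it iff $n$ is even.
\item If $\alpha<\Ht$ is collectible, then neither $\bS{n+1}(\N^\alpha)$ nor
$\bP n(\N^\alpha)$ has it.
\item If $\alpha<\gamma<\beta$, then neither $\bS n(\N^\gamma)$ nor
$\bP n(\N^\gamma)$ has it.
\item If $\alpha<\beta<\Ht$, $\N^\beta$ is weak and $m=m(\N^\beta)$, then
$\bS n(\N^\beta)$ has it iff $n-m$ is even and nonnegative, and
$\bP n(\N^\beta)$ has it iff $n-m$ is odd and positive.
\item If $\alpha<\beta<\Ht$, and either $\N^\beta$ is strong or $m(\N^\beta)$
does not exist, then neither $\bS n(\N^\beta)$ nor $\bP n(\N^\beta)$ has it.
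\end{enumerate}
\end{theorem}

This is the scale table of \cite{Part3}. Its last two rows treat the case in
which the projectum of $\N^\beta$ stops at $\kappa$. No new set of reals is then
definable over $\N^\beta$ \cite[Lemma 4.3]{Part1}, so those rows fall under (6).

\begin{theorem}[Cunningham]\label{minimal}
Let $\N\models\AD$ be an iterable real premouse and let $\kappa<\gamma<\Ht$.
Suppose that $A$ has a $\bS n(\N^\gamma)$--scale or a $\bP n(\N^\gamma)$--scale.
Then $A$ lies in a pointclass $\bS{n'}(\N^{\gamma'})$ or $\bP{n'}(\N^{\gamma'})$
that has the scale property by Theorem~\ref{main}, where
$(\gamma',n')\le(\gamma,n)$ lexicographically.
\end{theorem}

The proof in \cite{Part3} rests on two scale constructions \cite{Crcm,Part2}, on
the fine structure of real mice \cite{Cfsrm}, and on acceptability above the reals
\cite{Part1}. We assume none of these. Steel \cite{SteelK,Steelgap} and
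Schlutzenberg and Trang \cite{ST} analyze much larger mice, using closed games and
the local $\mathrm{HOD}$. Our argument uses the fact that there is only one
measure, and we make no claim about their setting.

The main change is in the construction of scales. Instead of designing a game and
computing its winning positions, we take \emph{all} the norms in a countable
projectively closed family. A sequence of reals along which they converge yields a
limit of the given level. The ordinals of the limit embed into those of the level.
After one preliminary iteration of $\N$, this makes the limit itself a level of
$\N$, and minimality of parameters identifies it. The fine structure that is still
needed fits into Proposition~\ref{charts}.

Several ingredients are borrowed. Lemma~\ref{extend} isolates the two steps of the
periodicity theorems, which Moschovakis combined in \cite{Mocoind}. Identifying a
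model through the least realization of a nonreflecting type is Steel's idea
\cite{Steel}. Limit models given by convergent theories also appear in
\cite{Schl}, and least-witness terms in \cite{MS}. Section~\ref{coding} adapts
arguments of Jensen \cite{Jensen} and Dodd--Jensen \cite{DJ}, and
Lemma~\ref{ehr} is essentially Ehrenfeucht's \cite{Ehr}. Subsection~\ref{inside}
is a form of Martin's argument \cite{Martin}; see also \cite{Wilson}.

Section~\ref{iteration} carries out the preliminary iteration.
Section~\ref{limits} constructs limits, and Section~\ref{coding} codes levels by
sets of reals. Theorems~\ref{main} and~\ref{minimal} are proved in
Sections~\ref{scales} and~\ref{last}.

\subsection{Preliminaries and notation}
We work in $\mathrm{ZF}+\DC$. The class of $\Sigma_k$ formulas is understood to
contain all formulas of lower complexity. Finite sequences of ordinals are
wellordered first by largest entry, then by length, then lexicographically. Let
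$P_\rho=\rho^{<\omega}\times\R$, and call its members \emph{codes}. We identify
$P_0$ with $\R$. We use the following basic facts about premice; see
\cite[Sections 1 and 2]{Crcm}, which adapt \cite{Jensen,DJ}.

\smallskip\noindent(A) \emph{The hierarchy.} Let $S_\eta$ be Jensen's auxiliary
hierarchy, so that $\N^\gamma$ has domain $S_{\omega\gamma}$. Over every level
$\M$ the maps $\eta\mapsto S_\eta$ and $\eta\mapsto f_\eta$ are uniformly
$\Sigma_1$, where $f_\eta\in\M$ maps $P_\eta$ onto $S_\eta$. Together the $f_\eta$
give a uniformly $\Sigma_1$ surjection $F\colon P_{\OR^\M}\to\M$ with
$F{\restriction}P_\eta\in\M$ for all $\eta\in\M$. Satisfaction in structures
belonging to $\M$ is $\Delta_1$ over $\M$. So is membership in the product measure
$\mu^r$, uniformly in $r$. Finally, suppose an extensional structure has reals
$\R$ and is the union of its own $S$--hierarchy, and its ordinals are wellordered
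with no largest element. Then it is isomorphic to some $J_\gamma[\bar\mu](\R)$.

\smallskip\noindent(B) \emph{The iteration.} Let $\pi_{ij}\colon\N_i\to\N_j$ be
the premouse iteration of $\N$, with critical points $\kappa_i$. The maps are
cofinal and $\Sigma_1$--elementary, all $\N_i$ have the same sets of reals, and
$i\mapsto\kappa_i$ is increasing and continuous. For limit $\theta$, the model
$\N_\theta$ is the union of the sets $H_i=\operatorname{ran}\pi_{i\theta}$, where
$i<\theta$. We have $\R\subseteq H_i$ and $H_i\cap\kappa_\theta=\kappa_i$. If
$Y\in H_i$ is a subset of $\kappa_\theta^{\,r}$ and $i\le j_1<\dots<j_r<\theta$,
then
\[Y\in\mu_\theta^r\iff(\kappa_{j_1},\dots,\kappa_{j_r})\in Y.\]

From descriptive set theory \cite{Mosch} we use the first two periodicity
theorems, Wadge's lemma and Turing determinacy. We also use three standard facts.
A relation with a scale has a uniformization projective in that scale. An adequate
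pointclass with a universal set and its dual cannot both have the scale property.
If a level satisfies $\AD$, then each wellordering of a set of reals in that level
is countable.

\section{$\Sigma_1$--gaps and premouse iteration}\label{iteration}

\begin{lemma}\label{begin}
The ordinal $\alpha$ begins a gap iff the ordinals $\Sigma_1$--definable over
$\N^\alpha$ from reals are cofinal in $\omega\alpha$.
\end{lemma}
\begin{proof}
These ordinals lie in every level $\N^\gamma\prec_1^\R\N^\alpha$. Their supremum
is a limit ordinal $\omega\gamma>\kappa$, and $\N^\gamma\prec_1^\R\N^\alpha$,
because the first $\eta$ at which $S_\eta$ verifies a given $\Sigma_1$ fact about
a real is one of them.
\end{proof}

The ordinals $\nu$ with $\kappa_\nu=\nu=\omega^\nu$ form a closed unbounded class.
Let $\theta$ be its $\omega_1$th member, and let $D$ be the set of its members
below $\theta$. Our proof of Theorem~\ref{main} never uses the maximality of
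$\beta$. We claim that it suffices to give it for $\N_\theta$.

Let $\pi=\pi_{0\theta}$, and let $\pi(\Ht)$ index the top level of $\N_\theta$.
For $\gamma<\Ht$, the map $\pi$ is fully elementary from $\N^\gamma$ to
$\N_\theta^{\pi(\gamma)}$. It therefore preserves collectibility, $m$ and
weakness. These two levels also have the same boldface pointclasses, since
``$A$ is $\bS n(\N^\gamma)$'' is $\Sigma_1$ in $A$ and $\N^\gamma$. The relation
$\prec_1^\R$ is preserved, and by Lemma~\ref{begin} so is beginning a gap, even
when $\alpha=\Ht$. In that last case Corollary~\ref{code} will show that
$\bS1(\N_\theta)$ needs only real parameters, whence $\bS1(\N_\theta)=\bS1(\N)$.

Until Section~\ref{last}, then, \emph{we write $\N$ for $\N_\theta$}, so that
$\kappa=\theta$. Put $I_i=\{\kappa_j: i\le j<\theta\}$. By (B):
\begin{itemize}
\item Any countably many elements of $\N$ lie in a single $H_i$.
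\item A subset of $\kappa$ in $\N$ belongs to $\mu$ iff it contains a tail of $D$.
\item $I_i$ is a set of order indiscernibles over $H_i$ for $\Sigma_1$ formulas.
If a level $\M$ belongs to $H_i$, the same holds for all formulas interpreted in
$\M$.
\end{itemize}
Call $X$ \emph{thick} if, for all large $\nu\in D$, we have $\nu\in X$ and
$X\cap\nu$ has order type $\nu$. Each $I_i$ is thick.

\begin{lemma}\label{condense}
If $X\prec_1\N^\beta$ is thick and $\R\subseteq X$, then $X$ collapses to a level
$\N^\gamma$ with $\gamma\le\beta$.
\end{lemma}
\begin{proof}
By (A), $X$ collapses to some $J_\gamma[\bar\mu](\R)$. The collapse fixes a tail
of $D$, and hence $\kappa$. A subset of $\kappa$ in $X$ agrees with its image on
that tail. So $\bar\mu$, like $\mu$, is a restriction of the tail filter of $D$.
\end{proof}

Let $e$ be a partial map from $Z\times[\kappa]^{<\omega}$ onto a substructure $X$
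of a level. We call $s$ the \emph{index} in $e(c,s)$. Say that $e$ is
\emph{homogeneous} if the existence of values $e(c_1,s_1),\dots,e(c_n,s_n)$, and
the atomic formulas they satisfy, depend only on $c_1,\dots,c_n$ and the order
pattern of $s_1,\dots,s_n$. Fix the recursive ordinal $\delta=\omega^{\omega+1}$,
and let $X^\delta$ be the set of values whose index is a subset of $\delta$.

\begin{lemma}\label{ehr}
If $e$ is homogeneous, then $X^\delta\prec X$. Moreover, for each finite
$s\subseteq\kappa$ there is $s'\subseteq\delta$, independent of $e$, such that the
order isomorphism $s\to s'$ preserves the truth in $X$ of every formula about
values indexed by subsets of $s$.
\end{lemma}
\begin{proof}
For ordinals, write $a\equiv_r b$ if $a=b$, or if both are at least $\omega^r$ and
they have the same remainder modulo $\omega^r$. Suppose $a\equiv_{r+1}b$,
$a\ne b$, and a finite set cuts $a$ into intervals. Find the last interval of
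length at least $\omega^{r+1}$. Keep the later intervals, and replace the earlier
ones by $\equiv_r$--equivalent intervals shorter than $\omega^r\cdot2$. Then
change the multiple of $\omega^{r+1}$ in the chosen interval to make the total
length $b$. This cuts $b$ into $\equiv_r$--equivalent intervals.

By induction on $r$, the truth of a formula with $r$ quantifiers in $X$ or
$X^\delta$ therefore depends only on the $c$'s, the order pattern, and the
$\equiv_r$--classes of the intervals into which the indices cut $\kappa$ or
$\delta$. Since $\kappa\equiv_r\delta$ for all $r$, we get $X^\delta\prec X$. To
obtain $s'$, replace each bounded interval of length $\omega^\omega a+b$, where
$a\ge1$ and $b<\omega^\omega$, by one of length $\omega^\omega+b$.
\end{proof}

\section{Limits of definable norms}\label{limits}

\subsection{Convergent sequences of reals}
Fix a real $z$ and countably many relations on $\R$, called \emph{generators}. Let
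$\A$ be the countable family of relations definable from these in second order
arithmetic. Assume that all sections of members of $\A$ are determined. A
\emph{norm} is a map from some $\R^n$ onto an ordinal whose prewellordering lies
in $\A$.

A sequence $\seq{u_l}$ in $\R^n$ \emph{converges strongly} if every norm is
eventually constant on it. It then converges in the usual sense, and for each
$A\in\A$ the truth value of $A(u_l)$ is eventually constant.

\begin{lemma}\label{extend}
Let $\seq{u_l}$ converge strongly.
\begin{enumerate}
\item[(a)] If $A\in\A$ and $\exists w\,A(u_l,w)$ for large $l$, then there are
$w_l$ such that $\seq{(u_l,w_l)}$ converges strongly and $A(u_l,w_l)$ for large
$l$.
\item[(b)] For each real $y$ there are $w_l\to y$ such that $\seq{(u_l,w_l)}$
converges strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
List the norms on $\R^{n+1}$ as $\phi_0,\phi_1,\dots$, and order the values of
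$\Phi_i=(\phi_0,\dots,\phi_i)$ lexicographically.

(a) Let $\phi_0$ give the members of $A$ smaller value than the nonmembers. Choose
$w_l$ to minimize $\Phi_l(u_l,w)$. For $l\ge i$ we have
$\Phi_i(u_l,w_l)=\min_w\Phi_i(u_l,w)$. This minimum induces a norm on $\R^n$, so
it is eventually constant.

(b) Consider the game in which I and II alternately play the digits of reals $w$
and $w'$, both starting from $y{\restriction}i$, and II wins if
$\Phi_i(u,w)\le\Phi_i(u',w')$. Put $u\le_i u'$ if II has a winning strategy. By
the proof of the first periodicity theorem \cite[6B.1]{Mosch}, $\le_i$ is a
prewellordering, and it lies in $\A$. So there are $l_0<l_1<\cdots$ such that
$u_{l+1}\le_i u_l$ whenever $l\ge l_i$.

For $l_i\le l<l_{i+1}$, fix a strategy witnessing $u_{l+1}\le_i u_l$, and let
$w_l$ be its response to $w_{l+1}$. This is a legitimate recursion: the digit
$w_l(t)$ is $y(t)$ for $l\ge l_{t+1}$, and is found for smaller $l$ by working
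downwards. Now $w_l\to y$. Also $\Phi_i(u_l,w_l)$ is nonincreasing for $l\ge l_i$,
so it is eventually constant.
\end{proof}

\begin{definition}\label{deflimit}
A \emph{limit} for $\A$ assigns to each real $x$ a sequence $x_l\to x$ so that,
for every finite tuple $u$ of reals:
\begin{enumerate}
\item[(i)] $\seq{u_l}$ converges strongly;
\item[(ii)] if $A\in\A$ and $\exists w\,A(u_l,w)$ for large $l$, then there is a
real $w$ with $A(u_l,w_l)$ for large $l$.
\end{enumerate}
Given a limit, put $A^*=\{u: A(u_l)\text{ for all large }l\}$.
\end{definition}

Pass to a generic extension in which $\R$ is countable. The symbol $\R$ continues
to denote the reals of $V$. There \emph{every strongly convergent sequence from
$V$ is part of a limit}: apply Lemma~\ref{extend} in $V$ repeatedly, meeting the
countably many requirements in turn. No conflict arises if a real is reached
twice. Indeed, the first place where two reals differ gives a norm, so two
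coordinates of a strongly convergent sequence with the same limit are eventually
equal. The conclusions that we draw from limits will be absolute to $V$.

\begin{lemma}\label{lsc}
Suppose that a limit satisfies $A^*=A$ for every generator. Then $A^*=A$ for all
$A\in\A$, and $\phi(u)\le\lim_l\phi(u_l)$ for every norm $\phi$ and tuple $u$.
\end{lemma}
\begin{proof}
The operation $*$ fixes the relations of arithmetic and the set $\{z\}$. By (i)
and (ii) it commutes with connectives and quantifiers. So it fixes all of $\A$,
including the prewellordering of $\phi$. Hence $\phi(u)\mapsto\lim_l\phi(u_l)$ is
a well defined, strictly increasing map from an ordinal into the ordinals.
\end{proof}

\subsection{The limit of a level}
A \emph{system} for $\M=\N^\beta$ consists of a degree $k\ge0$, a real $z$, and
\emph{parameters} $q_0,q_1,\dots\in(\OR^\M)^{<\omega}$.
\begin{itemize}
\item If $k\ge1$, we require $\beta<\Ht$. The only \emph{surjection} of the system
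is $F$.
\item If $k=0$, we require the entries $\eta$ of the $q_n$ to be cofinal in
$\OR^\M$. The surjections are the corresponding maps $f_\eta$.
\end{itemize}
The \emph{constants} are $z,\R,\kappa$, the $q_n$ and their entries $\eta$, and,
if $k=0$, the corresponding $f_\eta$ and $S_\eta$. The \emph{basic functions} are
the surjections $f$ and, for each $f$ and each $\Sigma_k$ formula $\psi$, the
function
\[u_{f,\psi}(\vec a)=\text{the least $u$ such that }
\M\models(\exists y\in\R)\,\psi(f(u,y),\vec a).\]
Undefined values are set to $\emptyset$. The graph of a basic function is a
Boolean combination of $\Sigma_k$ formulas in the constants. \emph{Terms} are
built from variables and constants by basic functions.

Choose $i$ so that $H_i$ contains all the constants, and also $\M$ if
$\beta<\Ht$. The generators of the system are the relations
\[\{x:\M\models\psi(\tau_1(x,\vec\nu),\dots,\tau_n(x,\vec\nu))\},\]
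where $\psi$ is $\Sigma_k$, the $\tau$'s are terms, $x$ is a tuple of reals, and
$\vec\nu$ is an increasing tuple from $I_i$. By indiscernibility they do not
depend on $\vec\nu$, so there are countably many. If $k=0$, they belong to $\M$ by
bounded comprehension.

Assume that the generators belong to $\M$ and that $\M\models\AD$. Given a limit
for the resulting family $\A$, let $\K$ consist of the sequences
$l\mapsto\tau(x_l,\vec\nu)$. Interpret equality, $\in$ and $\mu$ by eventual
truth. Write $a^*$ for the class of the constant sequence with value $a$.

\begin{lemma}\label{level}
\leavevmode
\begin{enumerate}
\item[(a)] A $\Sigma_k$ formula holds in $\K$ iff it holds in $\M$ at all large
coordinates.
\item[(b)] $\K$ is isomorphic to a level $\N^\gamma$ with $\gamma\le\beta$, with
which we identify it. Each real $x$ is the class of $\seq{x_l}$, and
$\eta^*\le\eta$ for every ordinal constant $\eta$.
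\item[(c)] If $\K=\M$ and $q_n^*=q_n$ for all $n$, then $A^*=A$ for every
generator.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use induction on formulas. Negation is immediate, since truth values are
eventually constant. Suppose $\M\models\exists v\,\psi(v,\vec a_l)$ for large $l$.
One surjection $f$ has witnesses in its range for all these $l$. When $k=0$, this
is because the quantifier is bounded and all values of a given term lie in one
$S_\eta$. So for large $l$ there is a real $y$ with
$\psi(f(u_{f,\psi}(\vec a_l),y),\vec a_l)$. This condition is a generator, and
Definition~\ref{deflimit}(ii) supplies a witness in $\K$.

(b) Applying \ref{deflimit}(ii) to the relation $\tau(x,\vec\nu)=y$ shows that the
reals of $\K$ are exactly the classes of the sequences $\seq{y_l}$. Such a class
has the same digits as $y$. Next let $\seq{\tau(x_l,\vec\nu)}$ represent an
ordinal $a$ of $\K$. The ordinal values of $x\mapsto\tau(x,\vec\nu)$ induce a
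norm, so this sequence has an eventual value $h(a)$. The map $h$ is an order
embedding of the ordinals of $\K$ into those of $\M$.

The structure $\K$ is extensional, has no largest ordinal, and is the union of its
$S$--hierarchy. For $k\ge1$, these $\Pi_2$ statements pass to $\K$ by (a). For
$k=0$, each true $\Sigma_1$ statement about constants has a witness in a constant
$S_\eta$, so it holds in $\K$. Thus $\K$ recognizes the sets $S_\eta^*$ as stages
of its hierarchy, and they exhaust it. By (A), $\K$ is isomorphic to some
$J_\gamma[\bar\mu](\R)$. The embedding $h$ gives $\gamma\le\beta$ and
$\eta^*\le\eta$.

For large $\nu\in D$ we have $\nu^*\le h(\nu^*)=\nu$, while $I_i\cap\nu$ provides
$\nu^*$ with predecessors of order type $\nu$. Hence $\nu^*=\nu$, and likewise
$\kappa^*=\kappa$. Let $\seq{\tau(x_l,\vec\nu)}$ represent a set
$a\subseteq\kappa$, and let $\kappa_j\in I_i$ lie above $\vec\nu$. Each
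$\tau(x_l,\vec\nu)$ is in $H_j$, so for large $l$ it belongs to $\mu$ iff it
contains $\kappa_j$. Thus $a\in\bar\mu$ iff $\kappa_j^*\in a$. It follows that
$\bar\mu$ is a restriction of the tail filter of $D$, and so $\K=\N^\gamma$.

(c) By (a), the class of $\seq{\tau(x_l,\vec\nu)}$ is the value of $\tau$ at
$(x,\vec\nu^{\,*})$, computed in $\K$ from the starred constants. By hypothesis
$*$ fixes all the constants. Take $\vec\nu$ from a tail of $D$, so that it is
fixed too, and apply (a).
\end{proof}

\section{Coding a level by reals}\label{coding}

Fix a level $\M=\N^\beta$. We identify finite sequences of codes, integers and
finite subsets of $\delta$ with single codes, in a way that preserves each
$P_\xi$. For $k\ge1$, let $\rho_k$ be the least $\rho$ such that some $\bS k(\M)$
subset of $P_\rho$ is not in $\M$. Since $P_{\xi+1}$ can be coded in $P_\xi$, each
$\rho_k$ is $0$ or a limit ordinal. The least $k$ with $\rho_k=0$ is $m(\M)$.

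A set is \emph{$k$--layered} if it is the union of an increasing sequence
$\seq{A_\eta:\eta<\lambda}$ for which the relation $c\in A_\eta$ is $\bD k(\M)$.
Such a set is $\bS k(\M)$.

\begin{lemma}\label{jensen}
If $A$ is a $k$--layered set of codes, then the map $\xi\mapsto A\cap P_\xi$, for
$\xi<\rho_k$, takes values in $\M$ and is $\bS{k+1}(\M)$.
\end{lemma}
\begin{proof}
The values lie in $\M$ by the definition of $\rho_k$. The condition
$A\cap P_\xi\subseteq a\subseteq P_\xi$ is $\bP k$. So it suffices to find a
$\bS{k+1}$ condition that implies $a\subseteq A$ and holds of each $A\cap P_\xi$.
If each of these sets is contained in some $A_\eta$, use
$\exists\eta\,(\forall c\in a)\,(c\in A_\eta)$.

Otherwise fix $a_0=A\cap P_{\xi_0}$ contained in no $A_\eta$, and use
\[\exists w\,\bigl[\operatorname{dom}w=a\ \wedge\ (\forall(c,d)\in w)\,
\bigl(d\in a_0\wedge\forall\eta\,(d\in A_\eta\to c\in A_\eta)\bigr)\bigr].\]
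For $a=A\cap P_\xi$, a witness is
$\{(c,d)\in P_\xi\times a_0:\exists\eta\,(c\in A_\eta\wedge d\notin A_\eta)\}$.
This set is $\bS k$, and so lies in $\M$.
\end{proof}

\begin{definition}\label{defchart}
A \emph{$k$--chart over $\rho$} is a homogeneous partial map $e$ from
$P_\rho\times[\kappa]^{<\omega}$ onto $\M$ with the following properties. Here
$X_\xi$ is the set of values whose code is in $P_\xi$.
\begin{enumerate}
\item $X_\xi\prec_k\M$ for all $\xi\le\rho$.
\item $e(\check c,\emptyset)=c$ for all $c\in P_\rho$, where $\check c$ is $c$
tagged with a fixed string of integers.
\item If $\rho\ge\kappa$, then $e(c,s)$ does not depend on $s$. If $\rho<\kappa$,
then $X_0$ is thick.
\item The \emph{diagram} of $e$ is $k$--layered. This is the set of all entries
$(\psi,c_1,s_1,\dots,c_n,s_n)$ such that $\psi$ is $\Sigma_k$, each
$s_j\subseteq\delta$, and the values $e(c_j,s_j)$ exist and satisfy $\psi$.
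\end{enumerate}
\end{definition}

\begin{proposition}\label{charts}
\leavevmode
\begin{enumerate}
\item[(a)] If $\beta<\Ht$, $m(\M)$ exists and $1\le k\le m(\M)$, then $\M$ has a
$k$--chart over $\rho_k$.
\item[(b)] If $\beta$ begins a gap, then $\M$ has a $1$--chart over $0$ whose
diagram is $\Sigma_1$ without parameters.
\end{enumerate}
\end{proposition}
\begin{proof}
We prove (a) by induction on $k$. Put $\rho=\rho_k$, and fix a set
$B\subseteq P_\rho$, not in $\M$, that is $\Sigma_k$ in a parameter $p$.

If $k>1$, let $e$ be a $(k-1)$--chart over $\sigma=\rho_{k-1}$ with diagram $A$,
and let $\fA_\eta=(P_\eta,A\cap P_\eta)$ for $\eta<\sigma$. If $k=1$, let
$\sigma=\OR^\M$ and $e(c,s)=F(c)$, with $F$ modified to satisfy
\ref{defchart}(2). In this case let $\fA_\eta$ be the first $S_\xi$ containing
$F{\restriction}P_\eta$, with that function named.

In both cases $\sigma\ge\rho$ is a limit ordinal, and $\eta\mapsto\fA_\eta$ is a
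$\bS k$ map into $\M$, by Lemma~\ref{jensen} or (A). For indices in $\delta$, the
structure $\fA_\eta$ decides which codes in $P_\eta$ have values, and which
$\Pi_{k-1}$ formulas those values satisfy.

\smallskip\noindent{\sc Step 1:} \emph{A hull.}
For each $\Pi_{k-1}$ formula $\psi$ and indices $t,s_1,\dots,s_n\subseteq\delta$,
define a partial function on codes by $g(c_1,\dots,c_n,y)=(u,y)$, where $u$ is
least such that
\[(\exists y'\in\R)\ \M\models
\psi\bigl(e((u,y'),t),e(c_1,s_1),\dots,e(c_n,s_n)\bigr).\]
Sequences are ordered by largest entry first. So any value of $g$ computed in
$\fA_\eta$ is correct, and each value is computed in all sufficiently large
$\fA_\eta$. Let $\tau$ range over compositions of these functions, allowing a code
for $p$ as a constant, and let $c$ range over tuples from $P_\rho$. We define a
new map $e'$ in two cases.

\emph{Case I: $\rho\ge\kappa$ or $\sigma<\kappa$.} Put
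$e'((\tau,c),s)=e(\tau(c),s)$.

\emph{Case II: $\rho<\kappa\le\sigma$.} Choose $i$ so that $\rho<\kappa_i$ and
$H_i$ contains $\M$, $p$, its code, and the parameters defining
$\eta\mapsto\fA_\eta$. Put
\[e'((\tau,c),s)=e(\tau(c,\check\nu_1,\dots,\check\nu_r),\emptyset),\]
where $\nu_1<\dots<\nu_r$ are the members of $I_i$ whose positions in $I_i$ form
the set $s$.

The map $e'$ is homogeneous, in Case II by indiscernibility. Its sets $X'_\xi$
contain $p$ and all members of $P_\xi$. If $\sigma\ge\kappa$, then $e$ ignores
indices, and $X'_\xi\prec_k\M$ by the Tarski--Vaught test. If $\sigma<\kappa$,
that test gives $(X'_\xi)^\delta\prec_k\M^\delta$, where $\M^\delta$ is formed
using $e$. Lemma~\ref{ehr}, applied to both $X'_\xi$ and $\M$, then gives
$X'_\xi\prec_k\M$.

\smallskip\noindent{\sc Step 2:} \emph{The diagram $A'$ of $e'$ is $k$--layered.}
Say that an entry is \emph{verified at $\eta$} if, in $\fA_\eta$, its terms can be
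evaluated, the resulting codes have values, and its $\Sigma_k$ formula has a
witness. This is a $\bD k$ relation, monotone in $\eta$. An entry lies in $A'$ iff
it is verified at some $\eta<\sigma$; for $\sigma<\kappa$ this uses
$\M^\delta\prec\M$. That settles Case I.

In Case II, verification refers to a tuple $\vec\nu$ from $I_i$, which we must
eliminate. First we show that $H_i\cap\sigma$ is cofinal in $\sigma$. The members
of $B$ having a witness in $\fA_\eta$ form a set $B_\eta\in\M$, so $B_\eta\ne B$.
Thus the stages at which members of $B$ first appear are cofinal in $\sigma$. Each
is definable over $\M$ from elements of $H_i$, and so lies in $H_i$. As
$H_i\cap\kappa$ is bounded in $\kappa$, it also follows that $\sigma>\kappa$.

For an entry $d$ involving $r$ members of $I_i$, and for $\kappa<\eta<\sigma$, let
$Y_\eta(d)\subseteq\kappa^r$ be the set of tuples that, in place of $\vec\nu$,
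make $d$ verified at $\eta$. If $\eta\in H_i$, then $Y_\eta(d)\in H_i$, so
$Y_\eta(d)\in\mu^r$ iff $\vec\nu\in Y_\eta(d)$. Therefore the sets
$A'_\eta=\{d:Y_\eta(d)\in\mu^r\}$ form a layering of $A'$.

\smallskip\noindent{\sc Step 3:} \emph{The collapse.}
If $\rho\ge\kappa$, then $X'_\rho$ includes $\kappa$. If $\rho<\kappa$, then
$X'_0$ includes $X_0$ or $I_i$, and so is thick. Hence $X'_\rho$ collapses to a
level $\N^\gamma$, by Lemma~\ref{condense}. The collapse fixes $P_\rho$ pointwise,
so $B$ is definable over $\N^\gamma$. Since $B\notin\M$, we have $\gamma=\beta$.
Composing $e'$ with the collapse preserves the diagram and thickness, and gives
the required chart.

\smallskip
For (b), run Case II with $k=1$, $\rho=0$ and no parameter $p$. Only
$\Sigma_1$--indiscernibility is needed, so if $\beta=\Ht$ we may take $i=0$. The
set $B$ was used twice, and both uses can be replaced. The cofinality of
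$H_i\cap\sigma$ follows from Lemma~\ref{begin}. In Step 3 we get
$\N^\gamma\prec_1^\R\M$, so $\gamma=\beta$. The definition of $A'$ uses no
parameters.
\end{proof}

\begin{corollary}\label{code}
Let $\M$ be as in Proposition~\ref{charts}, with $m=m(\M)$ in case (a) and $m=1$
in case (b). Let $\Gamma=\bS m(\M)$.
\begin{enumerate}
\item $\Gamma$ has a universal set and is closed under countable unions. In case
(b) the universal set is $\Sigma_1$ without parameters.
\item Every $\bS{m+j}(\M)$ set of reals is obtained from a Boolean combination of
$\Gamma$ sets by $j$ alternating real quantifiers, beginning with $\exists$.
\item If $1\le k<m$, then the generators of any system of degree $k$ belong to
$\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take an $m$--chart over $0$. By Lemma~\ref{ehr}, in a definition of a set of reals
we may move the index of the parameter into $\delta$, and restrict all quantifiers
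to values with indices in $\delta$. Each $\Gamma$ set is then a section of the
diagram, which proves (1). The quantifiers become real quantifiers, restricted by
the $\Gamma$ condition that a value exists. This proves (2).

For (3), take a $k$--chart over $\rho_k$, with diagram $A$. The finitely many
constants and ordinals used in a generator lie in some $X_\xi$ with $\xi<\rho_k$.
As $X_\xi\prec_k\M$, it computes the basic functions correctly: the existence of a
smaller witness is a $\Sigma_k$ statement. So the generator is definable over
$X_\xi$. By Lemma~\ref{ehr}, it is definable over $(P_\xi,A\cap P_\xi)$, which is
an element of $\M$.
\end{proof}

\section{Complexity of scales in an iterable real premouse}\label{scales}

Fix a gap $[\alpha,\beta]$ and assume $\N^\alpha\models\AD$. The failure of $\AD$
is a $\Sigma_1$ statement, so $\N^\beta\models\AD$ as well.

\subsection{Scales at the beginning of a gap}

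\begin{theorem}\label{first}
$\bS1(\N^\alpha)$ has the scale property.
\end{theorem}
\begin{proof}
By Corollary~\ref{code}(1), consider $Q=\{x:\N^\alpha\models\psi(x,z)\}$, where
$\psi$ is $\Sigma_1$ and $z$ is a real. For $x\in Q$, let $\eta(x)$ be the least
$\eta>\kappa$ with $S_\eta\models\psi(x,z)$.

For $\kappa\le\gamma<\alpha$, take the system for $\N^{\gamma+1}$ of degree $0$
with real $z$ and parameters $q_n=\seq{\omega\gamma+n}$. The definitions of the
binary relations in its family $\A_\gamma$ can be listed independently of
$\gamma$. Let $\phi_j^\gamma$ be the norm given by the $j$th relation if that
relation is a prewellordering of $\R$, and let it be constant otherwise. Each
generator is obtained from finitely many constants by bounded comprehension, with
$\mu^r$ used to eliminate the indiscernibles. So the prewellordering of
$\phi_j^\gamma$ is a $\Sigma_1$ function of $\gamma$, $j$ and $z$ over
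$\N^\alpha$. It follows that the lexicographically ordered pairs
\[\bigl(\eta(x),\phi_j^\gamma(x)\bigr),\qquad\text{where }
\omega\gamma\le\eta(x)<\omega\gamma+\omega,\]
define $\bS1(\N^\alpha)$--norms on $Q$, uniformly in $j$.

Suppose $x_l\in Q$, $x_l\to x$, and all these norms are eventually constant. Let
$\eta$ be the eventual value of $\eta(x_l)$, with corresponding $\gamma$. Then
$\seq{x_l}$ converges strongly for $\A_\gamma$. Extend it to a limit and form
$\K$. By Lemma~\ref{level}, $S_{\eta^*}\models\psi(x,z)$. Hence $x\in Q$ and
$\eta(x)\le\eta^*\le\eta$.

If $\eta(x)<\eta$, we are done. Otherwise $\eta^*=\eta$. Since
$(\omega\gamma+n)^*=(\omega\gamma)^*+n$, all parameters are then fixed. They are
cofinal in $\K$, so $\K=\N^{\gamma+1}$. Lemmas~\ref{level}(c) and~\ref{lsc} give
$\phi_j^\gamma(x)\le\lim_l\phi_j^\gamma(x_l)$ for all $j$.
\end{proof}

As $\bS1(\N^\alpha)$ has a universal set, Theorem~\ref{main}(1) follows. Write
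$\check\Gamma$ for the dual of a pointclass $\Gamma$.

\begin{lemma}\label{period}
Let $\M=\N^\gamma$, $m$ and $\Gamma$ be as in Corollary~\ref{code}, with
$\gamma<\Ht$ and $\N^{\gamma+1}\models\AD$. Suppose that $\Gamma$ has the scale
property and $\Gamma\subseteq\exists^\R\check\Gamma$. Then $\bS{m+j}(\M)$ has the
scale property iff $j$ is even, and $\bP{m+j}(\M)$ has it iff $j$ is odd.
\end{lemma}
\begin{proof}
Boolean combinations of $\Gamma$ sets lie in
$\exists^\R\check\Gamma\cap\forall^\R\Gamma$. So in Corollary~\ref{code}(2) the
innermost quantifier absorbs the Boolean combination. Thus
$\bP{m+1}(\M)=\forall^\R\Gamma$, $\bS{m+2}(\M)=\exists^\R\forall^\R\Gamma$, and so
on. These classes have the scale property by the second periodicity theorem
\cite[6C.2, 6C.3]{Mosch}. They have universal sets, so their duals do not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Take an instance of collection that fails in $\N^\alpha$. For $y\in\R$, let $g(y)$
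be the least $\eta>\kappa$ such that $S_\eta$ contains a witness for $y$. Then $g$
is total, $\bS1(\N^\alpha)$ and cofinal in $\omega\alpha$. A $\Sigma_1$ statement
$\psi(x,z)$ is therefore equivalent to
\[(\exists y\in\R)\,\forall\eta\,
\bigl(\eta=g(y)\to S_\eta\models\psi(x,z)\bigr).\]
So $\bS1(\N^\alpha)\subseteq\exists^\R\bP1(\N^\alpha)$, and Lemma~\ref{period}
applies.
\end{proof}

\subsection{Scales inside a gap}\label{inside}
In this subsection assume that $\alpha<\Ht$, that $\N^{\alpha+1}\models\AD$, and
that either $\alpha$ is collectible or $\alpha<\beta$.

\begin{lemma}\label{reflect}
The ordinal $\alpha$ is a limit. If $\psi$ is $\Sigma_1$, $z\in\R$ and
$\N^\alpha\models(\forall x\in\R)\,\psi(x,z)$, then some earlier level satisfies
the same statement.
\end{lemma}
\begin{proof}
If $\alpha$ is collectible, the map $n\mapsto\omega\gamma+n$ shows that
$\alpha\ne\gamma+1$, and collection gives the rest. Suppose $\alpha<\beta$. The
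existence of a level satisfying a given statement about reals is $\Sigma_1$. So
every such statement true in $\N^\alpha$ is true in an earlier level. Since
$\alpha$ begins a gap, it cannot be a successor.
\end{proof}

Say that $b$ is \emph{$\alpha$--definable from $a$} if it is definable in some
level below $\alpha$ from $a$ and ordinals. This relation is $\Sigma_1$ over
$\N^\alpha$. Let $[x]$ be the set of reals recursive in $x$. Let $E_z$ consist of
the relations $A\subseteq\R^n$ such that, for all $x\ge_T z$, the set $A\cap[x]^n$
is $\alpha$--definable from $z$ and $[x]$. Put $E=\bigcup_z E_z$.

\begin{lemma}[after Martin]\label{envelope}
The class $E$ is closed under Boolean operations, continuous preimages and real
quantifiers. Some $\Pi_1(\N^\alpha)$ relation has no scale that lies in $E$.
\end{lemma}
\begin{proof}
Of the closure properties, only $\exists^\R$ needs proof. Let $A\in E_z$ be
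binary, let $x\ge_T z$, and put $d=[x]$ and $b=(\exists^\R A)\cap d$. On a cone of
$y$, the set $[y]$ includes $d$ and contains witnesses for all members of $b$. For
these $y$, the set $b$ is $\alpha$--definable from $z$, $d$ and $[y]$. As $b$ is
coded by a real, Lemma~\ref{reflect} gives one $\gamma<\alpha$ such that all these
definitions can be made below $\gamma$.

Let $W_y$ be the family of subsets of $d$ definable from $z$, $d$, $[y]$ and
ordinals in a level below $\gamma$. Order it by least definition. This
wellordering $<_y$ depends only on the degree of $y$. Let $W$ consist of the sets
that lie in $W_y$ on a cone, and put $b'<b''$ if $b'<_yb''$ on a cone. Turing
determinacy makes $<$ linear. It is wellfounded, by $\DC$ and the fact that
countably many cones intersect. Hence $W$ is countable. Now $(W,<)$ is definable
over $\N^\gamma$ from $z$ and $d$, and $b\in W$. So $b$ is $\alpha$--definable
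from $z$ and $d$, using its rank in $W$ as an ordinal parameter.

Next let $U=\{(x,y):y\text{ is not $\alpha$--definable from }x\}$, a
$\Pi_1(\N^\alpha)$ relation. The reals $\alpha$--definable from $x$ have a
wellordering in $\N^{\alpha+1}$. They are thus countably many, and every section
of $U$ is nonempty. A scale on $U$ lying in $E$ would give a uniformizing function
$g$ with $\{(x,n,j):g(x)(n)=j\}\in E_z$ for some $z$. Restricting this relation to
$[z]$ shows that $g(z)$ is $\alpha$--definable from $z$, a contradiction.
\end{proof}

\begin{lemma}\label{inE}
The following sets of reals belong to $E$:
\begin{enumerate}
\item[(a)] those definable over $\N^\alpha$;
\item[(b)] those in $\N^\beta$;
\item[(c)] those definable over $\N^\beta$, if $\alpha<\beta<\Ht$ and $\N^\beta$
is strong.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $A$ and $x\ge_Tz$, write $b=A\cap[x]$. This set is coded by a real.

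(a) Suppose $A$ is $\Sigma_1$ in the real $z$. By Lemma~\ref{reflect}, a single
level below $\alpha$ verifies that all members of $b$ are in $A$. So $A\in E_z$.
Now use Corollary~\ref{code} and Lemma~\ref{envelope}.

(b) Let $A=F(u,z)$. The $\Sigma_1$ statement $\exists u\,(F(u,z)\cap[x]=b)$ holds
in $\N^\beta$, and hence in $\N^\alpha$. So $A\in E_z$.

(c) Let $m=m(\N^\beta)$. Suppose $A$ is defined by a $\Sigma_m$ formula $\psi$
from a finite sequence $p$ of ordinals and a real $z$. The type of $(p,z,x)$ is
realized in some earlier level $\N^\gamma$, necessarily by a triple $(p',z,x)$.
Each member of $[x]$ is named by an index relative to $x$, so
\[b=\{y\in[x]:\N^\gamma\models\psi(y,p',z)\}.\]
The existence of such $\gamma$ and $p'$ is a $\Sigma_1$ fact about reals. It
therefore holds in $\N^\alpha$, and $A\in E_z$. Again Corollary~\ref{code} and
Lemma~\ref{envelope} finish the proof.
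\end{proof}

By Lemma~\ref{envelope}, no pointclass between $\Pi_1(\N^\alpha)$ and $E$ has the
scale property. So Lemma~\ref{inE}(a) gives Theorem~\ref{main}(3). If
$\alpha<\gamma<\beta$, then each set of reals definable over $\N^\gamma$ lies in
$\N^\beta$, so Lemma~\ref{inE}(b) gives Theorem~\ref{main}(4).

\subsection{Scales at the proper ending of a gap}
Assume $\alpha<\beta<\Ht$, and put $\M=\N^\beta$. If $m(\M)$ does not exist, then
all sets of reals definable over $\M$ belong to $\M$. Thus Lemma~\ref{inE}(b)
and~(c) give Theorem~\ref{main}(6). The weak case remains.

\begin{theorem}\label{weak}
If $\M$ is weak and $m=m(\M)$, then $\bS m(\M)$ is the class of countable unions
of sets of reals in $\M$, and it has the scale property.
\end{theorem}
\begin{proof}
As $F$ is a uniformly $\Sigma_1$ surjection, there is a pair $(p,z)\in P_{\OR^\M}$
whose $\Sigma_m\cup\Pi_m$ type $T$ is realized in no earlier level. Take $p$ least
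such that $(p,z)$ realizes $T$. Put $k=m-1$, and list the $\Sigma_m$ formulas of
$T$ as $\exists v\,\psi_n$, with $\psi_n$ in $\Pi_k$. We define a system of degree
$k$ with real $z$ and $q_0=p$.
\begin{itemize}
\item If $k\ge1$, let $q_{n+1}$ be the least $u$ such that $\psi_n(F(u,y),p,z)$
holds for some real $y$.
\item If $k=0$, let $q_{n+1}=\seq{\eta_n}$, where $\eta_n$ is the least ordinal,
above $\kappa$ and the earlier $\eta$'s, such that $S_{\eta_n}$ contains $p$ and a
witness for $\psi_n$. The level of height $\sup_n\eta_n$ realizes $T$, so the
$\eta_n$ are cofinal in $\OR^\M$.
\end{itemize}
The generators belong to $\M$, by Corollary~\ref{code}(3) when $k\ge1$.

Consider any limit, with its level $\K$. By Lemma~\ref{level}(a), the pair
$(p^*,z)$ satisfies the $\Pi_m$ formulas of $T$ in $\K$. It also satisfies the
$\Sigma_m$ formulas. Indeed, by \ref{deflimit}(ii), $\K$ has a witness for
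$\psi_n$ of the form $F(q_{n+1}^*,y)$, or in $S_{\eta_n^*}$ if $k=0$. So $\K$
realizes $T$, and therefore $\K=\M$.

Now $p^*\le p$ gives $p^*=p$. Inductively, $q_{n+1}^*\le q_{n+1}$ satisfies the
condition for which $q_{n+1}$ was least, so $q_{n+1}^*=q_{n+1}$.
Lemmas~\ref{level}(c) and~\ref{lsc} thus apply to every limit. Every strongly
convergent sequence is part of a limit. Hence \emph{the norms of $\A$ form a scale
on each relation in $\A$}, and so on each of its sections.

The constant sequences also form a limit. In that case $\K$ is isomorphic to the
set $X\prec_k\M$ of values of terms, so $X\cong\M$. Any $Q\in\bS m(\M)$ is
therefore defined over $X$ by a formula $\exists v\,\psi(v,x,\tau(y,\vec\nu))$,
with $\psi$ in $\Pi_k$. Thus $Q$ is the union of the sets
\[\{x:(\exists y'\in\R)\ \M\models
\psi(\tau'(y',\vec\nu\,'),x,\tau(y,\vec\nu))\},\]
as $\tau'$ and $\vec\nu\,'$ vary. By indiscernibility there are only countably
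many such sets $Q_n$, and each is a section of a relation in $\A$. Conversely,
countable unions of sets in $\M$ are $\bS m(\M)$ by Corollary~\ref{code}(1).

For $x\in Q$, let $n$ be least with $x\in Q_n$. As the $j$th norm of $x$, take the
pair formed by $n$ and the $j$th norm of $x$ in the scale on $Q_n$. This is a
scale on $Q$. Its norm relations are countable unions of sets in $\M$, so it is a
$\bS m(\M)$--scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(5)]
For $n<m$, the classes $\bS n(\M)$ and $\bP n(\M)$ lie between
$\Pi_1(\N^\alpha)$ and $E$, by Lemma~\ref{inE}(b). For $n\ge m$, apply
Lemma~\ref{period}. To check its hypothesis, let $Q=\bigcup_jQ_j$ with each
$Q_j\in\M$. The complement of $\{(j,x):x\in Q_j\}$ is a countable union of sets in
$\M$. Hence $Q\in\exists^\R\bP m(\M)$.
\end{proof}

\subsection{The scale table}
This completes the proof of Theorem~\ref{main}. The table lists the classes with
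the scale property, together with the level in which we have used $\AD$. For
$\bS m$ in the weak case, $\AD$ in $\N^\alpha$ was enough, as it is in
\cite{Part3}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}\hline
\text{Level}&\text{Scale property}&\AD\text{ in}\\\hline\hline
\alpha\le\Ht\ (\text{for }n=1)&\bS1&\N^\alpha\\
\alpha<\Ht,\text{ not collectible}&\bS1,\ \bP2,\ \bS3,\dots&\N^{\alpha+1}\\
\alpha<\Ht,\text{ collectible}&\bS1\text{ only}&\N^{\alpha+1}\\
\gamma,\text{ where }\alpha<\gamma<\beta&\text{none}&\N^\alpha\\
\beta\in(\alpha,\Ht),\text{ weak}&\bS m,\ \bP{m+1},\ \bS{m+2},\dots&\N^{\beta+1}\\
\beta\in(\alpha,\Ht),\text{ not weak}&\text{none}&\N^\alpha\\\hline
\end{array}
\]

\section{Scales of minimal complexity in $K(\R)$}\label{last}

\begin{proof}[Proof of Theorem~\ref{minimal}]
Let $\Gamma$ be the given pointclass, so that $A\in\Gamma$, and let
$[\alpha,\beta]$ be the gap containing $\gamma$. If $A\in\bS1(\N^\alpha)$, we are
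done by Theorem~\ref{main}(1). Otherwise Wadge's lemma shows that every
$\Pi_1(\N^\alpha)$ set is a continuous preimage of $A$, and so has a
$\Gamma$--scale.

Lemmas~\ref{envelope} and~\ref{inE}, applied in the iterate of
Section~\ref{iteration}, exclude this in all but two cases. Either $\gamma=\alpha$
is not collectible, or $\gamma=\beta>\alpha$, $\N^\beta$ is weak and
$n\ge m(\N^\beta)$. In both cases one of $\Gamma$ and $\check\Gamma$ has the scale
property, and both classes have complexity $(\gamma,n)$. If $A\in\check\Gamma$,
then $A$ belongs to both and we are done. If $A\notin\check\Gamma$, then every
$\Gamma$ set is a continuous preimage of $A$, again by Wadge's lemma. So $\Gamma$
is the class with the scale property.
\end{proof}

Every scale in $K(\R)$ is an element of a real $1$--mouse
\cite[Theorem 5.5]{Crcm}, and this mouse satisfies $\AD$ if $K(\R)$ does.
Theorem~\ref{minimal} thus shows that the scales constructed above have minimal
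complexity in $K(\R)$. As in \cite{Part3}, we have considered only levels above
$\kappa$. The remaining ones are levels of $L(\R)$, and are treated in
\cite{Steel}.

\end{document}
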